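# Exceptional values of adjacency operators of vertex-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adjacency operator of a locally finite graph acts on the space of all complex functions on its vertices. Call a complex number *exceptional* for the graph if it is not an eigenvalue of this operator. Trofimov proved that the exceptional numbers of an infinite connected locally finite graph are algebraic. Problem 15.89 of the Kourovka Notebook asks whether such a graph has no exceptional numbers at all when it is vertex-transitive. We answer this in the negative and show that a complex number is an eigenvalue of every such vertex-transitive graph if and only if it is transcendental. More precisely, the sets of exceptional numbers of infinite connected vertex-transitive graphs of polynomial growth are exactly the sets of roots of non-zero integer polynomials. Each of these sets occurs for a Cayley graph of a virtually abelian group. An explicit counterexample of degree 9 is also given.

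Bibliography: 11 titles.

## 1. Introduction

Graphs in this paper are undirected and have no loops or multiple edges. For a locally finite graph $\Gamma$, the adjacency operator is defined on the space $\mathbb C^{V(\Gamma)}$ of all functions on the vertices by
$$(A_\Gamma\varphi)(v)=\sum_{u\in\Gamma(v)}\varphi(u).$$
We write $\mathcal E(\Gamma)$ for the set of complex numbers that are not eigenvalues of $A_\Gamma$, and call it the *exceptional set* of $\Gamma$. No growth condition is imposed on eigenfunctions.

The theory of these operators was developed by Trofimov [1]. He showed that $\lambda\in\mathcal E(\Gamma)$ exactly when $A_\Gamma-\lambda$ has a finitely supported propagator (Green function) at every vertex [1, Theorem 5.3]. He also showed that $\mathcal E(\Gamma)$ consists of algebraic numbers when $\Gamma$ is infinite and connected [1, Theorem 6.1]. Cubic graphs with non-empty exceptional sets are constructed in [1, §§8.2–8.4], and graphs with infinite exceptional sets in [2]. The cubic examples have several orbits of vertices, and the vertex-transitive examples of [1, §8.1] concern fields of positive characteristic.

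One motivation for [1] was Trofimov's Problem 15.89 in the Kourovka Notebook [3]. It asks whether $\mathcal E(\Gamma)=\emptyset$ for every infinite connected locally finite vertex-transitive graph $\Gamma$. We know of no earlier solution.

We prove that the answer is negative, and that *the set of roots of any non-zero integer polynomial is the exceptional set of a Cayley graph of an infinite virtually abelian group*. No other sets occur for vertex-transitive graphs of polynomial growth, or for Cayley graphs of infinite virtually solvable groups (Theorem 6.1). In particular, transitivity does not add a single number to those that [1, Theorem 6.1] guarantees to be eigenvalues (Corollary 6.1). In the language of periodic operators (see [4]), the complex Fermi variety of a vertex-transitive periodic graph can be empty at any prescribed finite set of algebraic energies. We do not settle whether a vertex-transitive graph outside these classes can have an infinite exceptional set.

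When there are several orbits, one can stop the propagator by inserting suitable finite subgraphs at chosen places. A Cayley graph has no distinguished places, and its adjacency operator is a group ring element with coefficients $0$ and $1$. We therefore put finite matrices into the non-trivial representations of a large finite subgroup, where entries of both signs are allowed. Eliminating these matrices leaves a product of invertible triangular operators. A large term in the trivial representation makes all coefficients non-negative, and a finite extension of the group reduces them to $0$ and $1$.

The paper is organized as follows.

In §2 we relate exceptional numbers to units of group rings and prove the finiteness statements, using the standard Floquet determinant.

In §3 we pass from weighted to ordinary Cayley graphs. The splitting into finite clusters used there is modelled on the spectral theory of lamplighter groups [5], [6].

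In §4 we realize prescribed values, at finitely many algebraic points, by resolvents of symmetric integer matrices of bounded order. Adding and inverting resolvents in this way is a known device; compare [7].

In §5 we introduce a crystallographic group and two sum-of-squares identities for it. Their role is similar to that of the Laplacian as an order unit in [8].

In §6 we prove the main theorem.

In §7 we give a counterexample of degree 9 to Problem 15.89. It can be read independently of the other sections.

For a finite symmetric subset $S\not\ni1$ of a group $G$, the graph $\operatorname{Cay}(G,S)$ joins $g$ to $gs$ for $s\in S$. Its components are isomorphic to $\operatorname{Cay}(\langle S\rangle,S)$, so the two graphs have the same exceptional set. Transposition is denoted by $\mathsf T$, and "cone" means convex cone.

## 2. Terminology and auxiliary results

Let $H$ be a group. An element $b=\sum b_hh\in\mathbb QH$ is *symmetric* if $b_h=b_{h^{-1}}$ for all $h$. Such an element defines the operator $(A_b\varphi)(g)=\sum_h b_h\varphi(gh)$ on $\mathbb C^H$. We write $\mathcal E(b)$ for the set of its non-eigenvalues. The next statement is the weighted form of a part of [1, Theorem 5.3].

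**Proposition 2.1.** *For symmetric $b$, we have $\lambda\in\mathcal E(b)$ if and only if right multiplication by $b-\lambda$ is a bijection of $\mathbb CH$.*

*Proof.* The operator $A_b-\lambda$ is the dual of this multiplication. It is therefore injective exactly when the multiplication is surjective, that is, when $b-\lambda$ has a left inverse. The linear anti-automorphism $h\mapsto h^{-1}$ turns a left inverse into a right inverse. ∎

We shall use the following standard fact. If $M_{22}$ is bijective, then a block operator $(M_{ij})_{i,j=1,2}$ is bijective if and only if its *Schur complement* $M_{11}-M_{12}M_{22}^{-1}M_{21}$ is bijective.

**Proposition 2.2.** *Let $\Gamma$ be a connected locally finite graph. Suppose that $G\le\operatorname{Aut}(\Gamma)$ has $r<\infty$ orbits on vertices, and that some non-zero homomorphism $\theta:G\to\mathbb Z$ vanishes on all vertex stabilizers. Then $\mathcal E(\Gamma)$ is the set of roots of a non-zero polynomial in $\mathbb Z[x]$. If $G$ acts freely, then $|\mathcal E(\Gamma)|<r$.*

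*Proof.* Choose orbit representatives $v_1,\dots,v_r$. Let $M(t)_{ij}$ be the sum of $t^{\theta(g)}$ over the neighbours $gv_j$ of $v_i$ in the orbit of $v_j$. If $t_0\ne0$ and $M(t_0)\xi=\lambda\xi$ with $\xi\neq0$, then $gv_i\mapsto t_0^{\theta(g)}\xi_i$ is an eigenfunction for $\lambda$.

Write $\det(x-M(t))=\sum_jP_j(x)t^j$. Here $P_0$ is monic of degree $r$, and the other $P_j$ have smaller degree. A path of length $k$ from $v_1$ to $gv_1$ with $\theta(g)\ne0$ contributes a non-constant monomial to $\operatorname{tr}M(t)^k$. It cannot cancel, since all coefficients are non-negative. Hence $P_j\ne0$ for some $j\ne0$.

If $P_0(\lambda)P_j(\lambda)\ne0$, then $\det(\lambda-M(t))$ has a non-zero root, so $\lambda$ is an eigenvalue. Thus $\mathcal E(\Gamma)$ consists of roots of $P_0P_j$. Applying automorphisms of $\mathbb C$ to eigenfunctions shows that it is closed under algebraic conjugation. This proves the first assertion.

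If the action is free, then $M(t)^{\mathsf T}=M(t^{-1})$, so $P_j=P_{-j}$. In this case $P_j(\lambda)\ne0$ already implies that $\lambda$ is an eigenvalue. ∎

**Corollary 2.1.** *The set $\mathcal E(\Gamma)$ is the set of roots of a non-zero integer polynomial in each of the following cases:*

1. *$\Gamma$ is a connected locally finite Cayley graph of a group in which some subgroup of finite index maps onto $\mathbb Z$;*
2. *$\Gamma$ is an infinite connected vertex-transitive graph of polynomial growth.*

*Proof.* Case 1 is immediate. In case 2, Trofimov's theorem [9] gives an $\operatorname{Aut}(\Gamma)$-invariant partition into finite blocks such that the group induced on the blocks is finitely generated, virtually nilpotent and has finite stabilizers. This group is infinite, so it has a subgroup of finite index mapping onto $\mathbb Z$. Apply Proposition 2.2 to the preimage of that subgroup. ∎

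**Remark 2.1.** Case 1 includes all infinite finitely generated virtually solvable groups. Suppose that a group has a normal subgroup $\mathbb Z^m$ of finite index, with $m\geq1$. The centralizer of this subgroup maps onto $\mathbb Z$, and its index is the order of a finite subgroup of $\mathrm{GL}_m(\mathbb Z)$. So $|\mathcal E(\Gamma)|$ is bounded in terms of $m$, and is at most $1$ when $m=1$. Large exceptional sets therefore require lattices of large rank.

## 3. Replacing weights by edges

**Proposition 3.1.** *Let $H$ be a residually finite group, $S\ni1$ a finite symmetric subset of $H$, and $C\ge2$ an integer. There are infinitely many positive integers $q$ with the following property.*

*Let $b\in\mathbb ZH$ be symmetric with support $S$, and let its coefficients be divisible by $2q^2$ and lie in $[0,q^C/2]$. Then there are a finite $H$-module $Z$ and a symmetric set $\Sigma\subset(Z\rtimes H)\setminus\{1\}$ projecting onto $S$ such that*
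$$\mathcal E(\operatorname{Cay}(Z\rtimes H,\Sigma))=\mathcal E(b)\setminus\mathcal D,$$
*where every element of $\mathcal D$ is $q$ times an algebraic integer.*

*Proof.* Choose a finite quotient $X$ of $H$ such that $H\to X$ is injective on $S^{C-1}$. Take any prime $p>|X|$ and distinct elements $t_x\in\mathbb F_p$, $x\in X$. Let $Z$ be the group of all functions $X\to\mathbb F_p^C$, with $H$ acting by left translation. Put
$$L=\{z\in Z:\ z(x)\in\mathbb F_p\cdot(1,t_x,\dots,t_x^{C-1})\text{ for all }x\},\qquad q=|L|=p^{|X|}.$$
Then $|Z|=q^C$. By the Vandermonde determinant, translates $hL$ by at most $C$ elements with distinct images in $X$ form a direct sum. In particular,

$$\text{any }C\text{ such translates generate }Z.\tag{3.1}$$

For $h\in S$, the double cosets of $L$ lying over $h$ are the sets $(z+L+hL)\times\{h\}$. They have size $q^2$ if $h\neq1$, and size $q$ if $h=1$. So $b_h$ is the total size of an even number of them, and this number is at most half of those available.

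We can therefore choose a symmetric union $\Sigma$ of double cosets other than $L$ whose fibre $\Sigma_h\subset Z$ over $h$ has size $b_h$. If $h\ne h^{-1}$, choose $\Sigma_h$ freely and take inverses over $h^{-1}$. If $h=h^{-1}$, use the fact that a finite set with an involution has invariant subsets of every even size up to its own.

The space $\mathbb C^{Z\rtimes H}$ is the finite direct sum, over the characters $\chi$ of $Z$, of the invariant spaces of functions $(z,g)\mapsto\chi(z)\varphi(g)$. On the summand for $\chi$, the adjacency operator has entries
$$A_\chi(g,gh)=\sum_{z\in\Sigma_h}\chi(gz).$$
For trivial $\chi$ this operator is $A_b$.

Let $\chi$ be non-trivial. The entry $A_\chi(g,gh)$ is $q$ times an algebraic integer, and it vanishes unless both $g$ and $gh$ lie in $O=\{g:\chi|_{gL}=1\}$. A subset of $O$ of size $C$ that is connected by steps from $S$ would lie in some $gS^{C-1}$. Its elements would have distinct images in $X$, contrary to (3.1). Hence $A_\chi$ is block diagonal with finite blocks, and its eigenvalues are $q$ times algebraic integers. Let $\mathcal D$ be the set of these eigenvalues for all non-trivial $\chi$. ∎

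## 4. Resolvents of integer matrices at algebraic points

Fix $f\in\mathbb Z[x]$ of degree $k\ge1$ with no multiple roots, with $f(0)\ne0$, and with leading coefficient $\gamma>0$. Let $E$ be its set of roots. Put $R=\mathbb Q[x]/(f)$, and let $\mathcal O=\mathbb Z[\gamma x]\subset R$. The ring $\mathcal O$ is a full lattice in $R_{\mathbb R}=R\otimes\mathbb R$.

We identify $R_{\mathbb R}$ with the algebra of functions $\phi:E\to\mathbb C$ satisfying $\phi(\bar\lambda)=\overline{\phi(\lambda)}$, with the maximum norm. Define $\iota\in R_{\mathbb R}$ by $\iota(\lambda)=i\operatorname{sgn}\operatorname{Im}\lambda$. Let $\mathcal K$ be the interior of the cone generated by the elements $(s-x)^{-1}$, $s\in\mathbb R\setminus E$.

**Proposition 4.1.** *We have $\iota\in\mathcal K$ and $\mathcal K+x\subset\mathcal K$. Membership in $\mathcal K$ is unaffected by adding a real constant or by changing the values at the real points of $E$.*

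*Proof.* An element belongs to $\mathcal K$ if and only if it is positive under every non-zero real linear functional that is non-negative on the generators. Write such a functional as $\psi(\phi)=\sum c_\lambda\phi(\lambda)$, and put $w(s)=\sum c_\lambda/(s-\lambda)$. Then $w$ is non-zero and non-negative on $\mathbb R\setminus E$.

A simple real pole would change the sign of $w$, so $c_\lambda=0$ for real $\lambda$. Letting $s\to\pm\infty$ gives $\psi(1)=\lim sw(s)=0$, and then $\psi(x)=\lim s^2w(s)\ge0$. Finally,
$$\psi(\iota)=\frac1\pi\int_{\mathbb R}w(s)\,ds>0.$$
All the assertions follow. ∎

For a positive integer $Q$, a *$Q$-pair* $(B,c)$ consists of a symmetric matrix $B$ with no eigenvalue in $E$ and a column $c$, both with entries in $Q\mathbb Z$. Its *order* is the order of $B$. Its *height* is the largest absolute value of an entry. Its *value* is
$$c^{\mathsf T}(B-x)^{-1}c\in R.$$
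Values add under direct sums.

**Proposition 4.2.** *For every compact set $\mathcal C\subset\mathcal K$ there are constants $r$ and $C$ with the following property. For every sufficiently large integer $Q$ there is a positive integer $N\le Q^C$ such that, whenever $D\equiv1\pmod N$ is a positive integer and $a\ge1$, every element of*
$$(N/D)\,\mathcal O\ \cap\ a\,\mathcal C$$
*is the value of a $Q$-pair of order at most $r$ and height at most $Q^C\sqrt{Da}$.*

*Proof.* Limits are taken as $Q\to\infty$, and implied constants depend only on $f$ and the compact sets involved. We begin with three observations.

(a) A compact subset of $\mathcal K$ lies in the interior of a cone generated by finitely many elements $(s_j-x)^{-1}$. This remains true after a sufficiently small perturbation of the generators. In particular, we may take $s_j\ne0$.

(b) Suppose that $\sigma$ is the value of a $Q$-pair $(B,c)$ and that $x+\sigma$ is invertible. The matrix
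$$B'=\begin{pmatrix}0&c^{\mathsf T}\\c&B\end{pmatrix}$$
has no eigenvalue in $E$, and the first diagonal entry of $(B'-x)^{-1}$ is $\ell=-(x+\sigma)^{-1}$. By the four-square theorem, for every integer $w\ge0$ the element $wQ^2\ell$ is the value of a $Q$-pair made of four copies of $B'$. Its height is at most the larger of $Q\sqrt w$ and the height of $(B,c)$.

(c) Suppose that a fixed number of elements $\ell_j$ span $R$, and that their coordinates in a basis of $\mathcal O$ have numerators and denominators at most $Q^{O(1)}$. Then there is a positive integer $N_0\le Q^{O(1)}$ such that every $\phi\in N_0\mathcal O$ in the cone generated by the $\ell_j$ can be written as
$$\phi=\sum_j w_jQ^2\ell_j,\qquad w_j\in\mathbb Z,\quad 0\le w_j\le Q^{O(1)}\|\phi\|.$$
Indeed, by Carathéodory's theorem $\phi$ is a non-negative combination of a basis chosen from the $\ell_j$, and Cramer's rule applies.

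*The case $D=1$.* Choose $s_j$ for $\mathcal C$ as in (a), and choose $K_j\in Q\mathbb Z$ with $K_j=-Q^2/s_j+O(Q)$. The pair $(K_j,Q)$ of order one has value $\sigma_j=Q^2/(K_j-x)$, which tends to $-s_j$. Hence
$$-(x+\sigma_j)^{-1}\longrightarrow(s_j-x)^{-1}.$$
Observations (a)–(c) now give the assertion for $D=1$, for every compact subset of $\mathcal K$.

*The general case.* Choose $s_j$ as before and put $g_j=x-s_j+\varepsilon\iota$. Fix $\varepsilon>0$ so small that $\mathcal C$ lies in the interior of the cone generated by the $-g_j^{-1}$. By Proposition 4.1, $g_j\in\mathcal K$. Apply the case $D=1$ to a compact neighbourhood $\mathcal C'\subset\mathcal K$ of the $g_j$, and let $N_1$ be the resulting integer.

Choose $\tau_j\in N_1\mathcal O$ with $\tau_j=QN_1g_j+O(N_1)$, and put $\ell_j=-(x+\tau_j)^{-1}$. Then $QN_1\ell_j\to-g_j^{-1}$, so the cone generated by the $\ell_j$ contains $\mathcal C$. Let $N_2$ be given by (c) for these $\ell_j$, and set $N=\gamma N_1N_2$.

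If $D\equiv1\pmod N$, then
$$\sigma_j:=(D-1)x+D\tau_j\in N_1\mathcal O,\qquad \frac{\sigma_j}{DQN_1}=g_j+O(1/Q),$$
uniformly in $D$. So $\sigma_j$ is the value of a $Q$-pair of bounded order and height at most $Q^{O(1)}\sqrt D$. Moreover, $-(x+\sigma_j)^{-1}=\ell_j/D$.

Now let $\phi\in(N/D)\mathcal O\cap a\mathcal C$. Applying (c) to $D\phi$ gives $\phi=\sum w_jQ^2\ell_j/D$ with integers $0\le w_j\le Q^{O(1)}Da$. Observation (b) completes the proof. ∎

## 5. A crystallographic group

Let $\Lambda_0=\{\xi\in\mathbb Z^3:\xi_1+\xi_2+\xi_3=0\}$. The group $\operatorname{Sym}(3)$ permutes the six roots $e_i-e_j$ of $\Lambda_0$ regularly, and each root is a sum of two roots. For $n\ge5$ put
$$\Lambda=\Lambda_0^n,\qquad W=\operatorname{Sym}(3)\wr\operatorname{Sym}(n),\qquad H=\Lambda\rtimes W.$$
Let $\Omega_i$ be the set of roots of the $i$-th summand of $\Lambda$, and let $\Omega=\bigcup_i\Omega_i$. Write the basis of $\mathbb Q\Lambda$ as $z^\xi$, $\xi\in\Lambda$, and put
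$$m_i=\frac16\sum_{\omega\in\Omega_i}z^\omega,\qquad \mu=\frac1n\sum_{i=1}^n m_i^2 .$$
The coefficients of $\mu$ are non-negative, and its support contains $\Omega\cup\{0\}$. Hence the support $\Xi$ of $\mu^2$ satisfies

$$\Xi\supset\{0\}\cup\Omega\cup(\Omega+\Omega).\tag{5.1}$$

By a *Euclidean module* we mean a finite-dimensional $\mathbb QW$-module $U$ with an invariant positive definite rational form. Then $U[\Lambda]=\mathbb Q\Lambda\otimes U$ is an $H$-module, with $W$ acting diagonally.

In this section and the next, an *operator* is an $H$-homomorphism $U[\Lambda]\to U'[\Lambda]$. It is a Laurent polynomial $M=\sum z^\xi M_\xi$ with $M_\xi\in\operatorname{Hom}(U,U')$, so it has a support in $\Lambda$. Its adjoint is $M^*=\sum z^{-\xi}M_\xi^*$, where $M_\xi^*$ is taken with respect to the forms. Identities between operators can be checked after substituting unitary characters of $\Lambda$ for $z$. For complex scalars we extend $*$ linearly.

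Give $\mathbb QW$ the standard form, scaled so that $\sum_{w\in W}w$ has norm one. Then $(\mathbb QW)[\Lambda]=\mathbb QH$. A self-adjoint operator on this module, with support in $\Xi$, is right multiplication by a symmetric element with support in $\Xi W$.

**Proposition 5.1.** *There are Euclidean modules $V,Y_+,Y_-$ and operators $\nabla:\mathbb Q\Lambda\to V[\Lambda]$ and $\Psi_\pm:V[\Lambda]\to Y_\pm[\Lambda]$, all supported in $\Omega$, such that*

$$\nabla^*\nabla=1-\mu,\qquad \Psi_\pm^*\Psi_\pm=1\pm\nabla\nabla^*.\tag{5.2}$$

*For each fixed $r$ and all sufficiently large $n$, the orthogonal sum $\mathbb Q\oplus V^2\oplus Y_+^r\oplus Y_-^r$ embeds isometrically as a submodule of $\mathbb QW$.*

*Proof.* Let $V$ consist of the functions on $\Omega$ with mean zero on each $\Omega_i$. Let $Y_-$ consist of the functions on $\Omega$ with mean zero. In both spaces the squared norm is the mean square. Define
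$$(\nabla1)(\omega)=z^\omega-m_i\qquad(\omega\in\Omega_i).$$
Then $\nabla^*\nabla=1-\mu$. For a vector $v$, put
$$u_i=\frac16\sum_{\omega\in\Omega_i}z^{-\omega}v(\omega),\qquad u=\frac1n\sum_iu_i.$$
Since $v$ has mean zero on each $\Omega_i$, we have $u=\nabla^*v$. Set
$$(\Psi_-v)(\omega)=z^{-\omega}v(\omega)-u.$$
At a unitary character, $\|\Psi_-v\|^2=\|v\|^2-|u|^2$, as required.

Let $\Omega^{(2)}$ be the set of ordered pairs of roots from different $\Omega_i$. Let $Y$ be the space of functions on $\Omega^{(2)}$ with mean zero, with squared norm half the mean square. Let $Y'$ be the space of functions on $\{1,\dots,n\}$ with mean zero, with squared norm the mean square divided by $n-1$. Put $Y_+=Y\oplus Y'$, and let the two components of $\Psi_+v$ be
$$(\omega,\omega')\mapsto z^{\omega'}v(\omega)+z^\omega v(\omega'),\qquad i\mapsto u_i-u.$$
Both have mean zero. At a unitary character, with $s=\frac1n\sum|u_i|^2$, their squared norms are
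$$\|v\|^2+\frac{n|u|^2-s}{n-1}\qquad\text{and}\qquad\frac{s-|u|^2}{n-1}.$$
The sum is $\|v\|^2+|u|^2$. All these maps commute with $H$, so (5.2) is proved.

It remains to construct the embedding. As modules, $V$, $Y_-$ and $Y'$ embed in $Y$. The group $W$ is transitive on $\Omega^{(2)}$, with point stabilizer $W_0=\operatorname{Sym}(3)\wr\operatorname{Sym}(n-2)$. It has $1+4\cdot6+2\cdot36=97$ orbits on $\Omega^{(2)}\times\Omega^{(2)}$. Thus every irreducible constituent $\rho$ of $Y$ is non-trivial, has a non-zero $W_0$-fixed vector, and has multiplicity at most $9$.

Since $\langle W_0,\operatorname{Alt}(n)\rangle=W$, the simple group $\operatorname{Alt}(n)$ acts non-trivially, and hence faithfully, on $\rho$. It contains $(\mathbb Z/3)^{\lfloor n/3\rfloor}$, so $\dim\rho\ge\lfloor n/3\rfloor$.

All irreducible representations of $W$ are realizable over $\mathbb Q$ [10, Chapter 4]. Hence, after fixing an invariant form on $\rho$, the form on a $\rho$-isotypic Euclidean module is given by a positive definite rational form on its multiplicity space. This space has dimension at most $9(3r+2)$ for our orthogonal sum, and dimension $\dim\rho$ for $\mathbb QW$.

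A positive definite rational form in at least four variables represents every positive rational number [11, Chapter IV, §3]. By induction, any such form in $m$ variables embeds isometrically in any such form in at least $m+3$ variables. This gives the embedding for large $n$, the trivial summand being sent to the span of $\sum_w w$. ∎

## 6. Cayley graphs with prescribed exceptional sets

We keep the notation of §§4 and 5. In particular, $0\notin E$.

**Proposition 6.1.** *There are $n$ and $C_0$, depending only on $f$, with the following property. For every sufficiently large integer $Q$ there is a symmetric element $b\in\mathbb ZH$ with support $\Xi W$, whose coefficients are divisible by $Q$ and lie in $[0,Q^{C_0}]$, such that $\mathcal E(b)=E$.*

*Proof.* We construct two self-adjoint operators $M_1$ and $M_2$. The operator $M_1-\lambda$ will be bijective for all $\lambda\in E$, and $M_2-\lambda$ will be bijective exactly for $\lambda\in E$. None of the numerical choices in Steps 1–4 depends on $n$.

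*Step 1. A family of invertible operators.* Put
$$\Delta=\nabla\nabla^*,\qquad J=\operatorname{diag}(\nabla,1):(\mathbb Q\oplus V)[\Lambda]\to(V\oplus V)[\Lambda].$$
For scalars $\kappa,l,d$ with $d\ne0$, the operator
$$F=P^*\begin{pmatrix}1&0\\0&d\end{pmatrix}P,\qquad P=\begin{pmatrix}1&\kappa\nabla^*\\0&1\end{pmatrix}\begin{pmatrix}1&0\\l\nabla&1\end{pmatrix},$$
is invertible. Multiplying out gives

$$F=\operatorname{diag}(1,0)+J^*(\mathbf F_0+\mathbf F_1\Delta)J,\tag{6.1}$$

where
$$\mathbf F_0=\begin{pmatrix}2\kappa l+dl^2&\kappa+dl\\ \kappa+dl&d\end{pmatrix},\qquad \mathbf F_1=\kappa^2\begin{pmatrix}l^2&l\\l&1\end{pmatrix}.$$

*Step 2. Choice of parameters in $R$.* Put $p_1=(1,0)$, $p_2=(1,2)$ and $p_3=(1,-2)$. Every symmetric $2\times2$ matrix $\mathbf T$ equals $\sum_\nu\phi_\nu(\mathbf T)\,p_\nu^{\mathsf T}p_\nu$, where
$$\phi_1(\mathbf T)=T_{11}-\tfrac14T_{22},\qquad \phi_{2}(\mathbf T)=\tfrac18T_{22}+\tfrac14T_{12},\qquad \phi_{3}(\mathbf T)=\tfrac18T_{22}-\tfrac14T_{12}.$$

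Let $\iota_1\in R_{\mathbb R}$ equal $\iota$ at the non-real points of $E$ and $1$ at the real points. For $t>0$ consider the parameters
$$(\kappa^\circ,l^\circ,d^\circ)=(t,-\iota_1,-t\iota_1).$$
At the non-real points, the corresponding matrices are $\mathbf F_0^\circ=-t\iota I$ and $\mathbf F_1^\circ=O(t^2)$. Put
$$\mathbf T_0^\circ=\operatorname{diag}(-2,0)-\mathbf F_0^\circ,\qquad \mathbf T_1^\circ=\operatorname{diag}(1,0)-\mathbf F_1^\circ .$$
At the non-real points, each of the six elements $\phi_\nu\bigl(\frac12(\mathbf T_0^\circ\pm\mathbf T_1^\circ)\bigr)$ is a real constant, plus $\frac38t\iota$ or $\frac1{16}t\iota$, plus $O(t^2)$. By Proposition 4.1 we can fix $t$ so small that all six lie in $\mathcal K$. Let $\mathcal C\subset\mathcal K$ be a compact neighbourhood of them.

For large $Q$, take $N$ from Proposition 4.2 and put
$$N'=16\gamma N,\qquad D_0=1+QN',\qquad D=D_0^4,\qquad a=N'Q^{C_1}.$$
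The integer constant $C_1\geq1$ will be fixed in Step 5. Since $N'/D_0<1/Q$, we can choose
$$\kappa,\ l,\ d-1\in(N'/D_0)\,\mathcal O$$
within $O(1/Q)$ of $\kappa^\circ$, $l^\circ$, $d^\circ-1$. For large $Q$, both $d$ and $a-x$ are invertible in $R$. Define

$$\mathbf T_0=\operatorname{diag}(-2a,-x)-(a-x)\mathbf F_0,\qquad \mathbf T_1=\operatorname{diag}(a,0)-(a-x)\mathbf F_1,\tag{6.2}$$

and set $\phi_\nu^\pm=\phi_\nu\bigl(\frac12(\mathbf T_0\pm\mathbf T_1)\bigr)$.

The entries of $\mathbf F_0-\operatorname{diag}(0,1)$ and of $\mathbf F_1$ are integer polynomials in $\kappa,l,d-1$, of degree at most four and without constant term. They therefore lie in $(N'/D)\mathcal O$. Since
$$\mathbf T_0=\operatorname{diag}(-2a,-a)-(a-x)\bigl(\mathbf F_0-\operatorname{diag}(0,1)\bigr)$$
and $\gamma x\in\mathcal O$, the entries of $\mathbf T_0$ and $\mathbf T_1$ lie in $(16N/D)\mathcal O$. Hence $\phi_\nu^\pm\in(N/D)\mathcal O$.

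Also $\mathbf T_j/a\to\mathbf T_j^\circ$, so $\phi_\nu^\pm\in a\mathcal C$ for large $Q$. By Proposition 4.2, $\phi_\nu^\pm$ is the value of a $Q$-pair $(B_\nu^\pm,c_\nu^\pm)$ of bounded order and height at most $Q^{C_2}\sqrt a$. Neither $C_2$ nor the bound on the order depends on $C_1$.

*Step 3. The operator $M_1$.* Start with the diagonal block $\operatorname{diag}(a\mu^2,0)$ on $(\mathbb Q\oplus V)[\Lambda]$. For each of the six pairs, add a summand $(\mathbb Q^{m}\otimes Y_\pm)[\Lambda]$, where $m$ is the order of the pair, with diagonal block $B_\nu^\pm\otimes1$. Join it to the first summand by the operator
$$c_\nu^\pm\otimes\Psi_\pm\,p_\nu J$$
and its adjoint. All other blocks are zero. This defines $M_1$.

Let $\lambda\in E$, and evaluate all elements of $R$ at $\lambda$. The blocks $B_\nu^\pm-\lambda$ are invertible. By (5.2), the Schur complement of $M_1-\lambda$ on the first summand is
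$$\operatorname{diag}(a\mu^2-\lambda,-\lambda)-\sum_{\nu,\pm}\phi_\nu^\pm\,J^*p_\nu^{\mathsf T}(1\pm\Delta)p_\nu J
=\operatorname{diag}(a\mu^2-\lambda,-\lambda)-J^*(\mathbf T_0+\mathbf T_1\Delta)J.$$
We have $\mu^2=1-2\nabla^*\nabla+\nabla^*\Delta\nabla$. So (6.1) and (6.2) show that this complement equals $(a-\lambda)F$. Thus $M_1-\lambda$ is bijective.

*Step 4. The operator $M_2$.* For large $Q$, partial fractions give
$$h(x):=\frac{k!\,Q^{k+2}f(x)}{\prod_{j=1}^{k+1}(jQ-x)}=\sum_{j=1}^{k+1}\frac{w_jQ^2}{jQ-x},\qquad w_j=\pm\binom{k}{j-1}f(jQ)\ne0.$$
Write $|w_j|=\|y_j\|^2$ with $y_j\in\mathbb Z^4$, and let $\epsilon_j$ be the sign of $w_j$.

Start with a scalar block $\beta$ on $V[\Lambda]$. For each $j$, add the summand $(\mathbb Q^4\otimes Y_{\epsilon_j})[\Lambda]$ with scalar block $jQ$, joined to $V[\Lambda]$ by $Qy_j\otimes\Psi_{\epsilon_j}$ and its adjoint. This defines $M_2$.

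If $\lambda=jQ$ with $1\le j\le k+1$, then a vector of $\mathbb Q^4$ orthogonal to $y_j$ gives a non-zero element of the kernel of $M_2-\lambda$. For all other $\lambda$, the Schur complement on $V[\Lambda]$ is
$$g(\lambda)-h(\lambda)\Delta,\qquad g(x)=\beta-x-\sum_j\frac{|w_j|Q^2}{jQ-x}.$$
Choose $\beta\in\{0,Q,\dots,kQ\}$ so that $g$ has no zero in $E$. Since $h$ vanishes on $E$, the operator $M_2-\lambda$ is bijective for $\lambda\in E$.

For the remaining $\lambda$ we have $h(\lambda)\neq0$. The determinant of the Schur complement over $\mathbb C\Lambda$ is
$$g(\lambda)^{\dim V-1}\bigl(g(\lambda)-h(\lambda)(1-\mu)\bigr).$$
This is either zero or has more than one monomial, so it is not a unit of $\mathbb C\Lambda$. Hence $M_2-\lambda$ is bijective exactly for $\lambda\in E$. The numbers $\beta$, $jQ$ and the entries of $Qy_j$ are bounded by $Q^{C_3}$, where $C_3$ depends only on $f$.

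*Step 5. The element $b$.* The number of copies of $Y_\pm$ used above is bounded independently of $Q$ and $n$. Fix $n$ and an embedding from Proposition 5.1 with room for all of them. Extend $M_1\oplus M_2$ by zero on the orthogonal complement. The result is right multiplication by a symmetric element $b\in\mathbb QH$. Since $0\notin E$, Proposition 2.1 and Steps 3 and 4 give $\mathcal E(b)=E$.

The element $b$ is a combination, with coefficients in $Q\mathbb Z$, of finitely many elements of $\mathbb QH$ that do not depend on $Q$. By (5.1), all these elements are supported in $\Xi W$. Moreover,
$$b=a\,\mu^2\cdot\frac1{|W|}\sum_{w\in W}w+b',$$
where the coefficients of $b'$ are $O(Q^{C_2}\sqrt a+Q^{C_3})$. Fix $C_1>\max(2C_2,C_3)$. Then these coefficients are $o(a)$, while the first term is at least a fixed positive multiple of $a$ at every element of $\Xi W$. So for large $Q$, the coefficients of $b$ are positive on $\Xi W$ and are at most $Q^{O(1)}$.

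Finally, let $M$ be a common denominator of the finitely many fixed elements. Carrying out the construction with $MQ$ in place of $Q$ makes all coefficients of $b$ integers divisible by $Q$. ∎

**Theorem 6.1.** *For a set $E\subset\mathbb C$, the following conditions (i)–(iv) are equivalent.*

*(i) $E$ is the set of roots of a non-zero polynomial in $\mathbb Z[x]$.*

*(ii) $E=\mathcal E(\Gamma)$ for a connected locally finite Cayley graph $\Gamma$ of an infinite virtually abelian group.*

*(iii) $E=\mathcal E(\Gamma)$ for an infinite connected vertex-transitive graph $\Gamma$ of polynomial growth.*

*(iv) $E=\mathcal E(\Gamma)$ for a connected locally finite Cayley graph $\Gamma$ of a group in which some subgroup of finite index maps onto $\mathbb Z$.*

*Proof.* Condition (ii) implies (iii) and (iv), and each of these implies (i) by Corollary 2.1. It remains to deduce (ii) from (i). For $E=\emptyset$, take the two-way infinite path.

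Suppose that $E\neq\emptyset$ and $0\notin E$. Take $H$ and $C_0$ from Proposition 6.1, with $C_0$ a positive integer. The group $H$ is residually finite. Apply Proposition 3.1 with $S=\Xi W$ and $C=2C_0+1$, and let $q$ be a sufficiently large integer supplied by it. Proposition 6.1 with $Q=2q^2$ gives an element $b$ with $\mathcal E(b)=E$, whose coefficients are divisible by $2q^2$ and are at most $(2q^2)^{C_0}\le q^C/2$.

For large $q$, no element of $E$ is $q$ times an algebraic integer, as one sees by taking norms. Therefore $\mathcal E(\operatorname{Cay}(Z\rtimes H,\Sigma))=E$. The group $\langle\Sigma\rangle$ is virtually abelian. It is infinite because its image in $H$ contains $\Omega$. Its Cayley graph is the required graph.

Now suppose that $0\in E$. For a large prime $p\equiv1\pmod4$, let $\Pi$ be the Paley graph on $\mathbb Z/p$. It is a connected Cayley graph, and its set $\Theta$ of eigenvalues consists of
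$$\theta_0=\tfrac12(p-1),\qquad\theta_\pm=\tfrac12(-1\pm\sqrt p).$$
The set $E'=\{\lambda-\theta:\lambda\in E,\ \theta\in\Theta\}$ satisfies (i) and does not contain $0$. By the previous case, $E'=\mathcal E(\Gamma')$ for some $\Gamma'$ as in (ii).

The Cartesian product $\Gamma=\Gamma'\,\square\,\Pi$ is again as in (ii). Diagonalizing $A_\Pi$ gives
$$\mathcal E(\Gamma)=\{\lambda:\lambda-\theta\in E'\text{ for all }\theta\in\Theta\}\supset E.$$
If $\lambda\in\mathcal E(\Gamma)$, then $\lambda-\theta_0=\lambda'-\theta$ for some $\lambda'\in E$ and $\theta\in\Theta$. Were $\theta\ne\theta_0$, the element $\lambda-\theta_+$ of $E'$ would have real part $p/2+O(\sqrt p)$. But real parts in $E'$ are bounded above by $O(\sqrt p)$. So $\theta=\theta_0$ and $\lambda\in E$. ∎

Combining this with [1, Theorem 6.1], we obtain the following.

**Corollary 6.1.** *A complex number is an eigenvalue of the adjacency operator of every infinite connected locally finite vertex-transitive graph if and only if it is transcendental.*

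## 7. An example

We describe *a connected Cayley graph $\Gamma$ of degree $9$ of a virtually infinite cyclic group with $\mathcal E(\Gamma)=\{0\}$*.

Let $\zeta$ generate $\mathbb F_4^\times$. The vertex set is $\mathbb Z\times\{0,1\}\times\mathbb F_4$, and there are three kinds of edges:

1. $(j,\epsilon,z)$ is joined to $(j+1,\epsilon,z')$ when $z-z'\in\{0,\zeta^j\}$;
2. $(j,0,z)$ is joined to $(j,1,z)$;
3. $(j,0,z)$ is joined to $(j+2,1,z')$ for all $z,z'$.

The graph is connected and has degree $4+1+4=9$. Each kind of edge is preserved by the translations of $z$ and by the maps
$$(j,\epsilon,z)\mapsto(j+1,\epsilon,\zeta z),\qquad (j,\epsilon,z)\mapsto(1-j,1-\epsilon,z^2).$$
These automorphisms generate a group $\mathbb F_4\rtimes D_\infty$ acting regularly on the vertices.

Decompose the functions on $\Gamma$ according to the four additive characters $\chi$ of $\mathbb F_4$.

If $\chi$ is non-trivial, the edges of the third kind contribute zero. The edges of the first kind receive the weight $1+\chi(\zeta^j)$. This weight is $2$ for one residue of $j$ modulo $3$, and $0$ for the other two. The operator therefore splits into single edges of weight $1$ and $4$-cycles with weights $2,1,2,1$. Its eigenvalues are $\pm1$ and $\pm3$.

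If $\chi$ is trivial, the operator acts on pairs of sequences as
$$A_0=\begin{pmatrix}2(T+T^{-1})&1+4T^2\\1+4T^{-2}&2(T+T^{-1})\end{pmatrix},$$
where $T$ is the shift. We have
$$\det(A_0-\lambda)=\lambda^2-9-4\lambda(T+T^{-1}).$$
For $\lambda=0$ this is the constant $-9$, so $A_0$ is invertible. For $\lambda\ne0$ it vanishes at some non-zero value of $T$, and the corresponding geometric progression gives an eigenfunction. Thus $\mathcal E(\Gamma)=\{0\}$.
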